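\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ud}{\underline{d}}
\newcommand{\ug}{\underline{g}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\oJ}{\overline{J}}
\DeclareMathOperator{\Pic}{Pic}
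\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\red}{red}

\title[Compactified Jacobians and reduction maps]{Compactified Jacobians, Mumford models,\\ and reduction maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christ, Payne and Shen proved that the compactified Jacobian of a one-parameter smoothing of a nodal curve, for any numerical polarization, is the Mumford model of an explicit decomposition of the tropical Jacobian. We give a simpler proof. Using products of annuli, we check that the reduction maps of the two models have the same fibers, and we conclude by Zariski's main theorem. The toric description of the special fiber due to Oda and Seshadri, on which the original proof rests, is not used and follows as a consequence.
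\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field, complete for a nontrivial valuation of rank~1, with valuation ring $R$, residue field $k$ and value group $\Upsilon\subset\RR$. Fix a flat projective curve $\cX$ over $R$, with smooth connected generic fiber $\cX_K$ of genus $g$ and nodal special fiber $X$. As in \cite{CPS}, we assume that $\cX$ descends to the valuation ring of a discretely valued subfield. We write $G$ for the dual graph of $X$. The skeleton $\Gamma$ of $\cX_K^\an$ is obtained by giving each edge $e$ of $G$ the length $\ell(e)$ equal to the thickness of its node.

A \emph{numerical polarization} of degree $d\in\ZZ$ is a real divisor $\phi$ of degree $d$ on $G$. Oda and Seshadri \cite{OS} and Ishida \cite{Ishida} attach to it a model $\oJ_\cX(\phi)$ of $\Pic^d(\cX_K)$, whose special fiber parametrizes $\phi$-polystable sheaves on $X$. Each such sheaf has a \emph{type} $(S,\ud)$, consisting of a set of edges and a divisor on $G$. Let $\theta_{S,\ud}\subset\Pic^d(\Gamma)$ be the set of classes of the divisors $\ud+\sum_{e\in S}y_e$, with $y_e$ on the closed edge $e$. Our purpose is to give a simpler proof of the following theorem of Christ, Payne and Shen \cite[Theorems~1.1 and~6.2]{CPS}.

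\begin{thm}\label{thm:main}
For every numerical polarization $\phi$ of degree $d$, the cells $\theta_{S,\ud}$ of the $\phi$-polystable types form an admissible polytopal decomposition $\Delta_\phi$ of $\Pic^d(\Gamma)$. The identity of $\Pic^d(\cX_K)^\an$ extends to an isomorphism from the Mumford model of $\Delta_\phi$ to the formal completion of $\oJ_\cX(\phi)$. In particular, this Mumford model is projective, with algebraization $\oJ_\cX(\phi)$.
\end{thm}

\noindent We also recover the special case singled out in \cite[Theorem~1.4]{CPS}.

\begin{thm}\label{thm:break}
If $\phi$ has degree $g$ and encodes slope stability for an ample line bundle on $X$, then $\oJ_\cX(\phi)$ is the Mumford model of the break divisor decomposition.
\end{thm}

The proof takes place on $K$-points. By Zariski's main theorem, two proper models with reduced special fibers agree as soon as their reduction maps have the same fibers. To compare the fibers, we consider the line bundles $\cO(D-\sum_{e\in S}z_e)$, where $D$ is a suitable fixed divisor and $z_e$ moves in the open annulus over the node $e$. Their reduction in the compactified Jacobian is constant, because the ideal sheaf of $z_e$ specializes to that of the node. Their reduction in the Mumford model is constant, because a function bounded by 1 on an open annulus has constant reduction. Every $K$-point is a translate of such a line bundle under the generalized Jacobian, and the two reductions have the same stabilizer.

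The argument of \cite{CPS} begins by identifying the two special fibers through the structure theorem \cite[Theorem~13.2]{OS}. It lifts this identification using a criterion for a line bundle to extend with a given type, which depends on \cite[Proposition~5.5]{EP} and on the lifting theorem \cite[Theorem~1.1]{BR}. It obtains $\Delta_\phi$ from the general theory of Namikawa decompositions in \cite{OS}. None of these results is used here. Apart from general facts about sheaves on nodal curves and about formal schemes, the proof of Theorem~\ref{thm:main} quotes only the basic properties of the objects in its statement: the compactified Jacobian (\S\ref{sec:moduli}), the skeleton of the Jacobian (\S\ref{sec:unif}), and Mumford models (\S\ref{sec:charts}). These are also inputs to \cite{CPS}.

\begin{rmk}
Several ingredients come from earlier work. Using reducedness of the special fiber to pin down a model is the idea of \cite{CPS}, and the argument with the closure of a graph in \S\ref{sec:reduction} is classical. The cubes and the rounding map of \S\ref{sec:decomp} are the Delaunay cells and Voronoi duality of \cite{OS}, treated here by the usual Legendre duality. Lemma~\ref{lma:flow} is a form of \cite[Proposition~6.5]{OS} and of Gale's theorem on flows \cite{Gale}. Lifts of Abel--Jacobi maps to the uniformization are used in \cite{BR}.

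Another combinatorial treatment of $\Delta_\phi$ appears in \cite{AAPT}, and Viviani \cite{Viviani} extends the comparison of \cite{CPS} to fine V-compactified Jacobians. For general $\phi$, one can also view the compactified Jacobian as a modification of the logarithmic Picard group \cite{MW}; see \cite[\S1.4]{MMUV}, and \cite{FM} for arbitrary log smooth equivariant compactifications. We use no logarithmic geometry, and we treat general and degenerate polarizations alike.
\end{rmk}

In \S\ref{sec:sheaves} we recall compactified Jacobians and express polystability in terms of flows. In \S\ref{sec:decomp} we construct $\Delta_\phi$ and identify it in degree $g$. The criterion for two models to agree is proved in \S\ref{sec:reduction}, and it is applied in \S\ref{sec:Mumford} to prove the two theorems.

\section{Torsion free sheaves and compactified Jacobians}\label{sec:sheaves}

Orient each edge $e$ of $G$, from $e^-$ to $e^+$, and put $\partial e=e^+-e^-$. Let
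\[
N=H^1(G,\ZZ)=\Hom(H_1(G,\ZZ),\ZZ),
\]
and let $e^*\in N$ send a cycle to its coefficient on $e$. The generalized Jacobians $\Jac(X)$ and $\Jac(\cX)$ parametrize line bundles of degree zero on every component of $X$. The maximal torus of $\Jac(X)$ is $T=N\otimes k^*$, where the cocharacter $e^*$ rescales the gluing at the node $e$.

\subsection{Types}
For $S\subset E(G)$, let $\nu\colon X_S\to X$ be the normalization at the nodes in $S$. Every rank~1 torsion free sheaf $F$ on $X$ is of the form $\nu_*L$, for a unique $S$ and a line bundle $L$ on $X_S$ that is unique up to isomorphism \cite[Lemma~1.5]{Alexeev}. The \emph{type} of $F$ is $(S,\ud)$, where $\ud$ is the multidegree of $L$, and its degree is $\deg\ud+|S|$.

Pullback $\Jac(X)\to\Jac(X_S)$ is surjective. Its kernel consists of the regluings of the trivial bundle along $S$, so it is the subtorus $T_S\subset T$ generated by the cocharacters $e^*$ with $e\in S$. By the projection formula,
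\begin{equation}\label{eq:orbit}
\text{the sheaves of type $(S,\ud)$ form one $\Jac(X)$-orbit, with stabilizer $T_S$.}
\end{equation}

\subsection{Polystability}
Let $F$ have degree $d$ and type $(S,\ud)$. For $W\subset V(G)$, let $Y$ be the corresponding subcurve, $Y^c$ the complementary subcurve, and $F_Y$ the restriction of $F$ to $Y$ modulo torsion. Write $\phi(W)=\sum_{v\in W}\phi_v$, and likewise for other divisors. Set
\[
\epsilon(W)=\deg F_Y-\phi(W)+\tfrac12|Y\cap Y^c|.
\]
Then $F$ is \emph{$\phi$-semistable} if $\epsilon\geq0$, and \emph{$\phi$-stable} if $\epsilon(W)>0$ for all nonempty proper $W$. It is \emph{$\phi$-polystable} if $F=\bigoplus F_{Y_i}$, where each $F_{Y_i}$ is stable on $Y_i$ for the polarization $\phi_v-\frac12|X_v\cap Y_i^c|$, and in particular has the degree of this polarization.

Stable sheaves are indecomposable, so the $Y_i$ must correspond to the connected components of $G-S$. The function $\epsilon$ of $F_{Y_i}$ is the restriction of that of $F$. Polystability therefore means that, for the vertex set $V'$ of each component of $G-S$,
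\begin{equation}\label{eq:poly}
\epsilon(V')=0\qquad\text{and}\qquad\epsilon(W)>0\ \text{ for }\ \emptyset\neq W\subsetneq V'.
\end{equation}
Now $\deg F_Y$ is $\ud(W)$ plus the number of edges of $S$ with both ends in $W$. If $\delta(W)$ denotes the number of edges of $G-S$ with exactly one end in $W$, it follows that
\begin{equation}\label{eq:c}
\epsilon(W)=\tfrac12\delta(W)-c(W),\qquad\text{where }\ c=\phi-\ud-\tfrac12\sum_{e\in S}(e^++e^-).
\end{equation}

\begin{lma}\label{lma:flow}
The type $(S,\ud)$ is $\phi$-polystable if and only if $c=\sum_{e\notin S}t_e\,\partial e$ for some real numbers $t_e$ with $|t_e|<\frac12$.
\end{lma}

\begin{proof}
Both conditions are checked on each component of $G-S$, so we restrict to one component, with vertices $V'$ and edges $E'$. If $c$ has the stated form, then $c(W)$ is a sum of $\delta(W)$ terms $\pm t_e$, which gives \eqref{eq:poly}.

Conversely, assume \eqref{eq:poly}, so that $c(V')=0$. The sums $\sum_{E'}t_e\,\partial e$ with $|t_e|<\frac12$ form an open convex set in the space of real divisors of degree zero on $V'$. If this set misses $c$, a separating hyperplane gives a nonconstant $f\colon V'\to\RR$ with
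\[
0\ \geq\ \tfrac12\sum_{e\in E'}|f(e^+)-f(e^-)|-\sum_{v\in V'}c_vf(v)\ =\ \int_{\min f}^{\max f}\epsilon(\{f>s\})\,ds.
\]
The integral is positive by \eqref{eq:poly}, a contradiction.
\end{proof}

\subsection{The moduli space}\label{sec:moduli}
We quote the existence theorem for compactified Jacobians from \cite[\S5]{Ishida} and \cite[Theorem~11.4]{OS}.

\begin{prop}\label{prop:moduli}
The $\phi$-semistable sheaves on $\cX$ have a good moduli space $\oJ_\cX(\phi)$, projective and finitely presented over $R$, with generic fiber $\Pic^d(\cX_K)$. The special fiber is reduced, and its $k$-points are the isomorphism classes of $\phi$-polystable sheaves on $X$.
\end{prop}

\noindent The modular property enters only as follows. If a line bundle $L$ on $\cX_K$ extends to a finitely presented $R$-flat sheaf whose restriction $F$ to $X$ is $\phi$-polystable, then $[L]$ reduces to $[F]$.

Fix a section of $\cX$ through a smooth point of a component $X_{v_0}$. Twisting by $-d$ times this section identifies $\Pic^d$ with $\Pic^0$, for both $\cX_K$ and $\Gamma$, and Mumford models of $\Pic^d(\cX_K)$ are defined through this identification. The twist subtracts $dv_0$ from $\phi$ and from each $\ud$, and leaves $c$ unchanged. So from now on, except in \S\ref{sec:break}, we take $d=0$.

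\section{Decompositions of the skeleton}\label{sec:decomp}

\subsection{Cubes}
Write $N_\RR=N\otimes\RR$ and $N_\Upsilon=N\otimes\Upsilon$, and regard cycles as linear functions on $N_\RR$. The linear map
\[
\mu\colon C_1(G,\RR)\to N_\RR,\qquad\mu(x)=\sum_e\ell(e)\,x_e\,e^*,
\]
restricts to an isomorphism on $H_1(G,\RR)$, so $\Lambda=\mu(H_1(G,\ZZ))$ is a lattice. The tropical Abel--Jacobi isomorphism $\Pic^0(\Gamma)\cong N_\RR/\Lambda$ sends the boundary of a sum of paths to $\mu(x)$, where $x_e\ell(e)$ is the signed length traveled along $e$ \cite[Theorem~6.2]{MZ}.

A polytope in $N_\RR$ is \emph{admissible} if it is cut out by inequalities $u\geq b$ with $u\in H_1(G,\ZZ)$ and $b\in\Upsilon$. An \emph{admissible polytopal decomposition} of $\Pic^0(\Gamma)$ is given by a locally finite, $\Lambda$-periodic complex of admissible polytopes that covers $N_\RR$. We denote relative interiors by $Q^\circ$.

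By a \emph{cube} we mean a set
\[
C=\xi+\sum_{e\in S}[0,1]\,e,\qquad\xi\in C_1(G,\ZZ),\quad S\subset E(G).
\]
Its \emph{type} is $(S,\ud)$, with $\ud=\partial\xi-\sum_{e\in S}e^-$. Since $G$ is connected, types of degree zero correspond bijectively to cubes modulo translation by $H_1(G,\ZZ)$. Adding to $\xi$ a path from $e^-$ to $y_e$ along each $e\in S$ gives a chain with boundary $\ud+\sum y_e$. Hence $\theta_{S,\ud}$ is the image of the polytope $\mu(C)$.

For $s\in\RR$, let $I(s)$ be the convex hull of the one or two integers nearest to $s$. For $\psi\in C_1(G,\RR)$, let $C(\psi)$ be the cube $\prod_eI(\psi_e)$. If $C$ has center $o$, then $C=C(\psi)$ exactly when $\psi-o=\sum_{e\notin S}t_e\,e$ with $|t_e|<\frac12$. Since $c=\phi-\partial o$, Lemma~\ref{lma:flow} says that
\[
\text{the cubes of $\phi$-polystable type are the cubes $C(\psi)$ with $\partial\psi=\phi$.}
\]

\subsection{The Namikawa decomposition}

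\begin{prop}\label{prop:decomp}
Distinct polystable cubes $C$ have distinct images $\mu(C)$, and these images give an admissible polytopal decomposition $\Delta_\phi$ of $\Pic^0(\Gamma)$.
\end{prop}

\begin{proof}
Throughout, $\psi$ and $\psi'$ lie in $\partial^{-1}(\phi)$, an affine space over $H_1(G,\RR)$.

\emph{Interiors.} We have $\mu(C)^\circ=\mu(C^\circ)$. Suppose that $\mu(x)=\mu(x')$, with $x\in C(\psi)^\circ$ and $x'\in C(\psi')^\circ$. Pairing with the cycle $\psi'-\psi$ gives
\[
\sum_e\ell(e)(x'_e-x_e)(\psi'_e-\psi_e)=0.
\]
Rounding is monotone, so each term is nonnegative, and hence zero. Thus $x_e=x'_e$ or $\psi_e=\psi'_e$, and either way $I(\psi_e)=I(\psi'_e)$. So the images of distinct polystable cubes have disjoint relative interiors.

\emph{Faces.} The face of $\mu(C(\psi))$ on which $u\in H_1(G,\RR)$ is maximal is $\mu(C(\psi+tu))$, for small $t>0$. So our collection is closed under taking faces. If two members $Q$ and $Q'$ meet, take $y\in(Q\cap Q')^\circ$. The smallest faces of $Q$ and $Q'$ containing $y$ both contain $Q\cap Q'$, and they coincide by the first step. Hence $Q\cap Q'$ is a common face.

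\emph{Covering.} The function $h(s)=\max_{n\in\ZZ}(ns-n^2/2)$ grows quadratically, and its one-sided derivatives at $s$ are the endpoints of $I(s)$. Given $y=\mu(x)\in N_\RR$, choose $\psi\in\partial^{-1}(\phi)$ minimizing $\sum_e\ell(e)(h(\psi_e)-x_e\psi_e)$. The one-sided derivative in any direction $u\in H_1(G,\RR)$ is then nonnegative, which says that
\[
\max_{\mu(C(\psi))}u\ \geq\ u(y).
\]
Therefore $y\in\mu(C(\psi))$.

Finally, Lemma~\ref{lma:flow} bounds $\ud$, so the polytopes form finitely many $\Lambda$-orbits. They are admissible because their vertices lie in $N_\Upsilon$ and their edges are parallel to vectors $e^*\in N$.
\end{proof}

\subsection{Example: Break divisors}\label{sec:break}
Let $\ug$ be the divisor on $G$ that records the geometric genera of the components of $X$. In degree $g$, slope stability for an ample line bundle $H$ is encoded by
\[
\phi=\ug+\sum_v(\eta_v-1)\,v+\tfrac12\sum_{e\in E(G)}(e^++e^-),\qquad\eta_v=\frac{\deg H|_{X_v}}{\deg H}.
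\]
Consider a type $(S,\ug)$ for which $G-S$ is a spanning tree. By \eqref{eq:c}, $\epsilon(W)$ is the number of components of the forest that this tree induces on $W$, minus $\eta(W)$. The $\eta_v$ are positive with sum 1, so the type is $\phi$-stable. The cells $\theta_{S,\ug}$ of these types are the maximal cells of the break divisor decomposition, and they cover $\Pic^g(\Gamma)$ \cite{ABKS}. Hence $\Delta_\phi$ is the break divisor decomposition.

\section{Reduction maps}\label{sec:reduction}

Let $\fY$ be an admissible formal $R$-scheme, with generic fiber $\fY_K$. We use two standard facts. First, the reduction map $\red\colon\fY_K(K)\to\fY(k)$ is surjective \cite[\S8.3]{Bosch}. Second, if $\fY=\Spf P$ has reduced special fiber, then $P$ is the ring of power bounded elements of $P_K=P\otimes_RK$ \cite[Proposition~3.13]{BPR}, and so is integrally closed in $P_K$.

For the trivial group, the next lemma says that a proper model with reduced special fiber is determined by the fibers of its reduction map. The finite group is needed because a cell of $\Delta_\phi$ may be glued to itself.

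\begin{lma}\label{lma:ZMT}
Let $\fY'$ and $\fY$ be proper admissible formal $R$-schemes with reduced special fibers. Let $\Pi$ be a finite group acting on $\fY'$, and let $f\colon\fY'_K\to\fY_K$ be a finite \'etale Galois cover with group $\Pi$. Suppose that, for all $x,x'\in\fY'_K(K)$,
\[
\red f(x')=\red f(x)\quad\Longleftrightarrow\quad\red x'\in\Pi\cdot\red x.
\]
Then $f$ extends to a finite morphism $\fY'\to\fY$ that identifies $\fY$ with $\fY'/\Pi$.
\end{lma}

\begin{proof}
Let $\fW\subset\fY'\times\fY$ be the closure of the graph of $f$, cut out by the functions that vanish on the graph. It is an admissible formal model of the graph, so its $k$-points are the pairs $(\red x,\red f(x))$. By hypothesis, both projections from $\fW$ have finite fibers on $k$-points. They are proper, and hence finite by Zariski's main theorem, applied modulo the powers of a nonzero nonunit of $R$.

The projection $\fW\to\fY'$ is finite and is an isomorphism on generic fibers. By integral closedness it is an isomorphism. So $f$ extends to a finite morphism $\fY'\to\fY$, which is $\Pi$-invariant by flatness. If $\Spf P'$ is the preimage of an open subset $\Spf P\subset\fY$, then
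\[
P\subset(P')^\Pi\subset(P'_K)^\Pi=P_K.
\]
Since $P'$ is integral over $P$, integral closedness gives $P=(P')^\Pi$.
\end{proof}

\section{Mumford models}\label{sec:Mumford}

\subsection{Uniformization of the Jacobian}\label{sec:unif}
We recall the uniformization of $A=\Pic^0(\cX_K)^\an$ from \cite{BL,BR}. The formal completion $\fA_1$ of $\Jac(\cX)$ is a locally trivial extension of a formal abelian scheme $\fB$ by a formal torus $\fT$ with special fiber $T$. Its generic fiber $A_1$ is a subgroup of $A$. A point $a\in A_1(K)$ is a line bundle of multidegree zero on $\cX$. We write $\bar a$ for its restriction to $X$, and every point of $\Jac(X)$ arises in this way.

Pushing out $A_1$ along $\fT_K\subset(N\otimes\GG_m)^\an$ gives an analytic group $E$ with maps $q\colon E\to\fB_K$ and $\trop\colon E\to N_\RR$, such that $\trop^{-1}(0)=A_1$ and $\trop(E(K))=N_\Upsilon$. The inclusion of $A_1$ in $A$ extends to a covering homomorphism $p\colon E\to A$, with discrete kernel $M$. By \cite[Theorems~1.3 and~2.9]{BR}, $\trop$ maps $M$ isomorphically onto $\Lambda$, and the induced map $A\to\Pic^0(\Gamma)$ is compatible with the retraction $\trop\colon\cX_K^\an\to\Gamma$ under the Abel--Jacobi maps. In particular, the covering $p$ is the pullback of $N_\RR\to N_\RR/\Lambda$.

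\subsection{Toric charts}\label{sec:charts}
We recall Mumford's construction \cite{Mumford}, in the form given in \cite[\S4]{Gubler}. For a polytope $Q=\mu(C)$ of $\Delta_\phi$, let $\fU_Q$ be the affine formal toric scheme whose ring is topologically generated by the monomials $b\chi^u$ with $b\in K^*$, $u\in H_1(G,\ZZ)$, and $\val(b)+u\geq0$ on $Q$. These glue along faces to a formal toric scheme $\fU$. The associated bundle $\fE=\fA_1\times^{\fT}\fU$ over $\fB$ is a model of $E$ with reduced special fiber, on which $\fA_1$ and $M$ act. Over an affine open $\fV\subset\fB$ that trivializes $\fA_1$, it has affine charts $\fV\times\fU_Q$, with generic fibers $q^{-1}(\fV_K)\cap\trop^{-1}(Q)$.

The \emph{Mumford model} of $\Delta_\phi$ is $\fE/M$. Following Mumford, we form the quotient in two steps. For a small enough subgroup $M'\subset M$ of finite index, the charts glue to a proper admissible formal scheme $\fE/M'$. The finite group $M/M'$ acts freely on it, and $\fE/M$ is the quotient by this action.

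Let $r\colon E(K)\to\fE(k)$ be the reduction map. It is equivariant for $A_1(K)$ and $M$. By the description of the charts, $r(x)$ determines the polytope $Q$ with $\trop(x)\in Q^\circ$. A monomial $b\chi^u$ of $\fU_Q$ is nonzero at $r(x)$ exactly when $\val(b)+u$ vanishes identically on $Q$. An element of $\Jac(X)$ that fixes $r(x)$ also fixes its image in $\fB(k)$, and so lies in $T$. The stabilizer of $r(x)$ is therefore cut out in $T$ by the characters that are constant on $Q$. If $C$ has type $(S,\ud)$, these are the characters orthogonal to all $e^*$ with $e\in S$. Thus
\begin{equation}\label{eq:stab}
\text{the stabilizer of $r(x)$ in $\Jac(X)$ is $T_S$.}
\end{equation}

\begin{lma}\label{lma:annuli}
Let $Z$ be a product of open annuli, and let $\beta\colon Z\to E$ be a morphism such that $\trop\beta(Z)$ lies in a polytope $Q$ of $\Delta_\phi$. Then $r\circ\beta$ is constant on $Z(K)$.
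\end{lma}

\begin{proof}
Varying one coordinate at a time, we may assume that $Z$ is an annulus, with coordinate $w$. For each point $z\in Z$, the residue field of the valued field $\mathcal H(z)$ is $k$ or a rational function field over $k$ \cite[1.4.4]{Berkovich}. An abelian variety contains no rational curves, so $q\beta(z)$ reduces to a closed point of $\fB$. Preimages of closed points under reduction are open \cite[\S2.4]{Berkovich} and $Z$ is connected, so this closed point does not depend on $z$.

Hence $\beta$ maps into the generic fiber of a single chart $\fV\times\fU_Q$. A function on this chart pulls back to a series $\sum b_nw^n$ with $|b_n|s^n\leq1$ for all $s$ in the open interval of radii of $Z$. For $n\neq0$ these inequalities must be strict. So the function takes the value $\bar b_0\in k$ at $r\beta(z)$, for every $z\in Z(K)$.
\end{proof}

\subsection{Comparison of the two reduction maps}
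Let $\rho\colon E(K)\to\oJ_\cX(\phi)(k)$ be $p$ followed by reduction.

\begin{prop}\label{prop:fibers}
The map $\rho$ is surjective, and for $x,x'\in E(K)$,
\[
\rho(x')=\rho(x)\quad\Longleftrightarrow\quad r(x')\in M\cdot r(x).
\]
\end{prop}

\begin{proof}
Fix a polystable cube $C=\xi+\sum_{e\in S}[0,1]e$ of type $(S,\ud)$, and put $Q=\mu(C)$. Let $\cD$ be an integer combination of sections of $\cX$ through smooth points of $X$, with multidegree $\partial\xi+\sum_{e\in S}e^+$. The points of $\cX_K^\an$ that reduce to the node $e$ form an open annulus $Z_e$, which retracts onto the interior of the edge $e$. Set $Z=\prod_{e\in S}Z_e$, and consider
\[
\alpha\colon Z\to A,\qquad z\mapsto\cO\Big(\cD_K-\sum_{e\in S}z_e\Big).
\]
Let $s_e(z)$ be the distance along $e$ from $\trop(z_e)$ to the head of $e$. The divisor above tropicalizes to $\partial\xi+\sum_{e\in S}(e^+-\trop z_e)$, whose class is represented by
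\begin{equation}\label{eq:lift}
\mu(\xi)+\sum_{e\in S}s_e(z)\,e^*\ \in\ Q^\circ.
\end{equation}
This point depends continuously on $z$, and $p$ is pulled back from $N_\RR\to N_\RR/\Lambda$. So $\alpha$ lifts to a morphism $\beta\colon Z\to E$ with $\trop\beta(z)$ equal to \eqref{eq:lift}.

Both reductions of $\beta(z)$ are independent of $z\in Z(K)$. For $r$ this is Lemma~\ref{lma:annuli}, and we call the common value $r_C$. For $\rho$, let $\cI_z$ be the ideal sheaf of the disjoint sections of $\cX$ that extend the points $z_e$. Since $\cO_\cX/\cI_z$ is flat over $R$, so is $\cI_z$, and its restriction to $X$ is the ideal sheaf $I_S=\nu_*\cO(-\nu^{-1}S)$ of the nodes in $S$. Thus $\cI_z(\cD)$ is a flat extension of $\alpha(z)$, with special fiber
\[
F_C=I_S\otimes\cO(\cD)|_X.
\]
The multidegree of $F_C$ is $\partial\xi+\sum_Se^+-\sum_S(e^++e^-)=\ud$. So $F_C$ has type $(S,\ud)$ and is polystable.

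Now let $x\in E(K)$ be any point with $\trop(x)\in Q^\circ$. The linear system $\sum_Ss_ee^*=\trop(x)-\mu(\xi)$ has integer coefficients, right side in $N_\Upsilon$, and a real solution with $0<s_e<\ell(e)$. As $\Upsilon$ is a dense $\QQ$-subspace of $\RR$, it has such a solution with all $s_e\in\Upsilon$, and then $s_e=s_e(z)$ for some $z\in Z(K)$. Hence $x=a\cdot\beta(z)$ with $a\in A_1(K)$. The flat sheaf $a\otimes\cI_z(\cD)$ extends $p(x)$, so
\begin{equation}\label{eq:both}
r(x)=\bar a\cdot r_C\qquad\text{and}\qquad\rho(x)=[\bar a\otimes F_C].
\end{equation}
Here $C$ and $\bar a$ can be arbitrary, so $\rho$ is surjective by \eqref{eq:orbit}.

Finally, let $x,x'\in E(K)$. By Proposition~\ref{prop:decomp}, they lie over $\mu(C)^\circ$ and $\mu(C')^\circ$ for unique polystable cubes $C$ and $C'$. Each of the two conditions in the statement forces $C'\in C+H_1(G,\ZZ)$, because $\rho(x)$ determines the type of $C$ and $r(x)$ determines $C$. Neither condition changes when $x'$ is translated by $M$, so we may assume that $C'=C$. No nonzero translation preserves $\mu(C)$, so the second condition now reads $r(x')=r(x)$. Write $x=a\beta(z)$ and $x'=a'\beta(z')$. By \eqref{eq:both}, \eqref{eq:orbit} and \eqref{eq:stab}, both conditions say that $\bar a'\in\bar a\,T_S$.
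\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:break}]
The decomposition $\Delta_\phi$ is given by Proposition~\ref{prop:decomp}. We check that $\oJ_\cX(\phi)$ is flat over $R$. The schematic closure of its generic fiber is flat and of finite type over the valuation ring $R$, and hence finitely presented. This closure contains the whole special fiber, since that fiber is reduced and $\rho$ is surjective. Its ideal sheaf is therefore of finite type and vanishes after tensoring with $k$, so it is zero by Nakayama's lemma.

Thus the formal completion $\fY$ of $\oJ_\cX(\phi)$ is a proper admissible model of $A$ with reduced special fiber. By Proposition~\ref{prop:fibers}, Lemma~\ref{lma:ZMT} applies with $\fY'=\fE/M'$, with $\Pi=M/M'$, and with the cover $f\colon E/M'\to A$ induced by $p$. It gives an isomorphism $\fE/M\cong\fY$ extending the identity of $A$. As $\oJ_\cX(\phi)$ is projective, this proves Theorem~\ref{thm:main}. Theorem~\ref{thm:break} follows by \S\ref{sec:break}.
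\end{proof}

\begin{rmk}
On special fibers, the isomorphism presents the compactified Jacobian of $X$ as the quotient by $\Lambda$ of a union of toric bundles over the Jacobian of the normalization of $X$. This is the description of \cite[Theorem~13.2]{OS}.
\end{rmk}

\begin{thebibliography}{MMUV21}

\bibitem[AAPT19]{AAPT}
A.~Abreu, S.~Andria, M.~Pacini and D.~Taboada, \emph{A universal tropical Jacobian over $M_g^{\mathrm{trop}}$}, arXiv:1912.08675.

\bibitem[Ale04]{Alexeev}
V.~Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 1241--1265.

\bibitem[ABKS14]{ABKS}
Y.~An, M.~Baker, G.~Kuperberg and F.~Shokrieh, \emph{Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma \textbf{2} (2014), e24.

\bibitem[BPR16]{BPR}
M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. \textbf{3} (2016), 63--105.

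\bibitem[BR15]{BR}
M.~Baker and J.~Rabinoff, \emph{The skeleton of the Jacobian, the Jacobian of the skeleton, and lifting meromorphic functions from tropical to algebraic curves}, Int. Math. Res. Not. IMRN (2015), 7436--7472; arXiv:1308.3864.

\bibitem[Ber90]{Berkovich}
V.~Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. \textbf{33}, Amer. Math. Soc., 1990.

\bibitem[Bos14]{Bosch}
S.~Bosch, \emph{Lectures on formal and rigid geometry}, Lecture Notes in Math. \textbf{2105}, Springer, 2014.

\bibitem[BL84]{BL}
S.~Bosch and W.~L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties II}, Invent. Math. \textbf{78} (1984), 257--297.

\bibitem[CPS23]{CPS}
K.~Christ, S.~Payne and J.~Shen, \emph{Compactified Jacobians as Mumford models}, Trans. Amer. Math. Soc. \textbf{376} (2023); arXiv:1912.03653.

\bibitem[EP16]{EP}
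E.~Esteves and M.~Pacini, \emph{Semistable modifications of families of curves and compactified Jacobians}, Ark. Mat. \textbf{54} (2016), 55--83.

\bibitem[FM26]{FM}
J.~Feusi and S.~Molcho, \emph{Birational classification of orbifold compactified Jacobians}, arXiv:2605.03835.

\bibitem[Gal57]{Gale}
D.~Gale, \emph{A theorem on flows in networks}, Pacific J. Math. \textbf{7} (1957), 1073--1082.

\bibitem[Gub10]{Gubler}
W.~Gubler, \emph{Non-archimedean canonical measures on abelian varieties}, Compos. Math. \textbf{146} (2010), 683--730.

\bibitem[Ish78]{Ishida}
M.-N.~Ishida, \emph{Compactifications of a family of generalized Jacobian varieties}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 503--524.

\bibitem[MMUV21]{MMUV}
M.~Melo, S.~Molcho, M.~Ulirsch and F.~Viviani, \emph{Tropicalization of the universal Jacobian}, arXiv:2108.04711.

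\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta functions}, Curves and abelian varieties, Contemp. Math. \textbf{465}, Amer. Math. Soc., 2008, 203--230.

\bibitem[MW22]{MW}
S.~Molcho and J.~Wise, \emph{The logarithmic Picard group and its tropicalization}, Compos. Math. \textbf{158} (2022); arXiv:1807.11364.

\bibitem[Mum72]{Mumford}
D.~Mumford, \emph{An analytic construction of degenerating abelian varieties over complete rings}, Compositio Math. \textbf{24} (1972), 239--272.

\bibitem[OS79]{OS}
T.~Oda and C.~S.~Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. \textbf{253} (1979), 1--90.

\bibitem[Viv23]{Viviani}
F.~Viviani, \emph{On the classification of fine compactified Jacobians of nodal curves}, arXiv:2310.20317.

\end{thebibliography}

\end{document}
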